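\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\renewcommand{\thesubsection}{[\thesection.\roman{subsection}]}
\newcommand{\X}{\mathfrak X}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lim}{Lim}

\title{On Scalar Almost Everywhere Convergence in $L_0(\X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Banach space $\X$ has property $(D_p)$ of Dilworth and Girardi if, for
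$L_p(\X)$-bounded sequences, scalar convergence in measure implies scalar
a.e.\ convergence of a subsequence. We give a necessary and sufficient
condition for $(D_p)$ for every $\X$ and every $1\le p\le\infty$. For finite $p$
it is a weak-type inequality. For super-reflexive spaces and for subspaces of
$L_1$, this inequality is equivalent to the weak Banach--Saks property of type
$p'$. An example shows that this equivalence fails in general, for all
$p$ at once. Two problems of Dilworth and Girardi are settled as well:
$L_1$ fails $(D_\infty)$, and Tsirelson's reflexive space has $(D_1)$.
\end{abstract}
\maketitle

\section{INTRODUCTION}

Let $\X$ be a real Banach space with unit ball $B(\X)$, let
$(\Omega,\Sigma,\mu)$ be $[0,1]$ with Lebesgue measure, and let $L_0(\X)$ be the
space of strongly measurable maps from $\Omega$ to $\X$. A sequence
$\{f_n\}$ in $L_0(\X)$ tends to $f$ \emph{scalarly in measure},
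\emph{scalarly in $L_p$}, or \emph{scalarly a.e.}\ if $x^*f_n\to x^*f$ in the
corresponding sense for every $x^*\in\X^*$. In the last case the exceptional
set may vary with $x^*$.

If $f_n\to f$ scalarly in measure, then each functional has a subsequence
along which $x^*f_n\to x^*f$ a.e. Dilworth and Girardi \cite{DG} asked when one
subsequence serves all functionals, given that $\{f_n\}$ is bounded in
$L_p(\X)$. For finite $p$ they found a sufficient condition, in terms of upper
estimates for the blockings of a basis, and a necessary one, in terms of lower
estimates for weakly null sequences. For $p=\infty$ the answer is positive for
Asplund spaces and, by a theorem of W.~B.~Johnson included in \cite{DG}, for
$\ell_1$; it is negative for $C[0,1]$. They left open the case of $L_1$ with
$p=\infty$, and the existence of an infinite-dimensional reflexive space with a
positive answer for $p=1$.

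Theorems \ref{infty} and \ref{main} give a necessary and sufficient condition
for all $\X$ and all $p$. Theorem~\ref{geom} compares it with the Szlenk index
and with the Banach--Saks type, and contains both conditions of \cite{DG}. The
two open cases are decided in Corollaries \ref{L1fails} and \ref{tsirelson}.

Throughout, $p'$ is the exponent conjugate to $p$, $\U$ is a fixed free
ultrafilter on $\N$, and $M,M_0,M_1,\dots$ are infinite subsets of $\N$. Four
standard facts will be needed.

\begin{fact}
A limit, scalarly in measure, of an $L_p(\X)$-bounded sequence belongs to
$L_p(\X)$ \cite[Corollary 1.3]{DG}. We may therefore take all limits to be zero.
\end{fact}

\begin{fact}\label{BC}
If $\sum_n\mu\{|x^*f_n|>\e\}<\infty$ for all $x^*\in B(\X^*)$ and $\e>0$, then
$\{f_n\}$ is scalarly null a.e. The converse holds if the $f_n$ are independent.
Any sequence of separably supported Borel probabilities on $\X$ is the
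sequence of laws of an independent sequence in $L_0(\X)$.
\end{fact}

\begin{fact}\label{semi}
For $f\in L_0(\X)$, the map $x^*\mapsto x^*f$ is continuous on bounded sets from
the weak$^*$ topology to convergence in measure (approximate $f$ by simple
functions). Hence on bounded sets $\mu\{|x^*f|>\e\}$ is a weak$^*$ lower
semicontinuous function of $x^*$, and $\mu\{|x^*f|\ge\e\}$ is weak$^*$ upper
semicontinuous.
\end{fact}

\begin{fact}[Brunel--Sucheston; see \cite{BL}]\label{spread}
Let $\{x_n\}$ be weakly null. The seminorm
\[
\tn{(a_1,\dots,a_l)}=\lim_{n_1,\U}\cdots\lim_{n_l,\U}
\Big\|\sum_{i=1}^l a_ix_{n_i}\Big\|
\]
is the spreading model of a subsequence of $\{x_n\}$. Inserting zero coordinates
does not change it, and replacing coordinates by zero does not increase it.
Consequently, changes of sign alter it by a factor of at most $2$.
\end{fact}

For vector measures and the Radon--Nikod\'ym property (RNP) we refer to
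\cite{DU}.

\section{CONVERGENCE PROPERTIES}

The following two properties of $\X$ come from \cite{DG}.
\begin{itemize}
\item[$(D_p)$] From every $L_p(\X)$-bounded sequence that is scalarly null in
measure one can extract a scalarly a.e.\ null subsequence.
\item[$(E_p)$] The same is true of every $L_p(\X)$-bounded sequence that is
scalarly null in $L_p$.
\end{itemize}

We shall study them by means of two indices. A \emph{test sequence} is a
sequence $\{u_n\}$ of $B(\X)$-valued functions in $L_0(\X)$ that is scalarly
null in measure. For $K\subset B(\X^*)$ and $\e>0$, let $N(K,\e)\in[0,\infty]$
be the infimum of the numbers $a\ge0$ such that every test sequence admits
an $M$ with
\[
\sum_{n\in M}\mu\{|x^*u_n|>\e\}\le a\qquad\text{for all }x^*\in K.
\]
Put $N_\X(\e)=N(B(\X^*),\e)$. The second index involves vectors only:
\[
\beta_\X(k)=\sup_{\{x_n\}}\ \inf_{n_1<\dots<n_k}
\frac1k\,\|x_{n_1}+\dots+x_{n_k}\|,
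\]
where $\{x_n\}$ ranges over the weakly null sequences in $B(\X)$. It is
denoted by $\phi_\X$ in \cite{G}. For $1\le p<\infty$, consider the conditions
\begin{itemize}
\item[$(W_p)$] $\sup_{\e>0}\e^pN_\X(\e)<\infty$;
\item[$(BS_{p'})$] $\sup_k k^{1/p}\beta_\X(k)<\infty$.
\end{itemize}
With $\Sz$ denoting the Szlenk index, our results for finite $p$ may be
displayed as follows:
\[
\Sz(\X,\e)=O(\e^{-p})\ \Longrightarrow\
(W_p)\iff(D_p)\iff(E_p)\ \Longrightarrow\ (BS_{p'}).
\]
The last arrow reverses for super-reflexive spaces and subspaces of $L_1$, but
not in general.

\begin{remarks}
1. For $1<q<\infty$, $(BS_q)$ is the usual weak Banach--Saks property of type
$q$: every weakly null sequence has a subsequence whose $k$-th partial sums are
$O(k^{1/q})$ in norm. See \cite{R} and \cite[Theorem 3.14]{G}. Our $(BS_\infty)$
says that the spreading models of normalized weakly null sequences are uniformly
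equivalent to the unit vector basis of $c_0$.

2. If $\beta_\X(k)<\e$, then by Ramsey's theorem each weakly null sequence in
$B(\X)$ has a subsequence all of whose $k$-term averages have norm less than
$\e$. In the notation of Fact~\ref{spread}, the vector with $k$ ones satisfies
\begin{equation}\label{beta}
\tn{(1,\dots,1)}\le k\beta_\X(k)\lim_{n,\U}\|x_n\|.
\end{equation}

3. Subsequences of test sequences are test sequences. Thus, when $a>N(K,\e)$,
the set $M$ can be found inside any prescribed infinite set.
\end{remarks}

\section{$L_\infty(\X)$-BOUNDED SEQUENCES}

\subsection{A characterization of $(D_\infty)$}
By \cite[Theorem 3.2]{DG}, every test sequence has a \emph{weakly} a.e.\ null
subsequence exactly when $\X$ is an Asplund space. The Asplund property means
that nonempty bounded subsets of $\X^*$ have nonempty relatively weak$^*$-open
subsets of arbitrarily small diameter. A set $K$ of diameter less than $\e$ has
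$N(K,\e)=0$, and the next theorem shows that $(D_\infty)$ is obtained on
replacing small diameter by finite index. A space has $(D_\infty)$ if and only
if all its separable subspaces do, so separability costs nothing.

\begin{theorem}\label{infty}
For a separable Banach space $\X$ the following are equivalent:
\begin{enumerate}
\item $\X$ has $(D_\infty)$;
\item for each $\e>0$, every nonempty weak$^*$-compact $K\subset B(\X^*)$ has a
nonempty relatively weak$^*$-open subset $V$ with $N(V,\e)<\infty$;
\item for each $\e>0$, $B(\X^*)$ is a countable union of sets $V$ with
$N(V,\e)<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and suppose that (2) fails for $K$ and $\e$. Let $\{V_m\}$ list the
nonempty members of a countable base of $K$, each infinitely often. For each $m$
there is a test sequence $\{u^m_n\}_n$ such that
\[
\sup_{x^*\in V_m}\sum_{n\in M}\mu\{|x^*u_n^m|>\e\}>m2^m
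\qquad\text{for every }M.
\]
Take independent $f_n$ with laws $\sum_m2^{-m}\operatorname{law}(u_n^m)$. They
form a test sequence. By (1) and Fact~\ref{BC}, there is an $M$ for which
$S(x^*)=\sum_{n\in M}\mu\{|x^*f_n|>\e\}$ is finite on $K$. Since $S$ is lower
semicontinuous, Baire's theorem makes it bounded on some basic open set. This
contradicts $\sup_{V_m}S>m$.

Assume (2) and fix $\e$. Call a set \emph{good} if it is a countable union of
sets $V$ with $N(V,\e)<\infty$. By the Lindel\"of property, the union $O$ of all
good relatively open subsets of $B(\X^*)$ is good. If $K=B(\X^*)\setminus O$ is
nonempty, then (2) gives a relatively open $G\subset B(\X^*)$ that meets $K$ and
has $N(G\cap K,\e)<\infty$. But then $G$ is good, so $G\subset O$, which is
absurd. This proves (3).

Finally, assume (3) and let $\{u_n\}$ be a test sequence. Taking
$\e=1,\frac12,\frac13,\dots$ in (3) produces countably many pairs $(V,\e)$.
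Extract nested subsequences, one for each pair. The diagonal subsequence
satisfies the condition of Fact~\ref{BC}.
\end{proof}

\subsection{From weakly null sequences to test sequences}
We now estimate $N_\X$. The first estimate holds in every space.

\begin{proposition}\label{lower}
If $N_\X(\e)<k$, then $\beta_\X(k)\le2\e$.
\end{proposition}

\begin{proof}
A weakly null sequence $\{x_n\}$ in $B(\X)$ is a test sequence of constant
functions. After passing to a subsequence, no $x^*\in B(\X^*)$ exceeds $\e$ at
$k$ of its terms. By the Hahn--Banach theorem, any $k$ terms then have a convex
combination of norm at most $\e$. Compactness of the simplex yields convex
coefficients $a=(a_1,\dots,a_k)$ with $\tn a\le\e$.

Add the shifts of $a$ by $0,1,\dots,2k-2$ places. The sum has seminorm at most
$(2k-1)\e$, and its coordinates $k,\dots,2k-1$ equal $1$. By
Fact~\ref{spread}, the vector with $k$ ones has seminorm at most $(2k-1)\e$.
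\end{proof}

For the converse we work in the ultrapower $\X_\U$. Let $\mathcal A$ be the
Boolean algebra of all sequences $A=\{A_n\}$ in $\Sigma$, and put
$m(A)=\lim_\U\mu(A_n)$. Modulo its null elements, $(\mathcal A,m)$ is the measure
algebra of a probability space, the Loeb space \cite{L}. Given a test sequence
$\{u_n\}$, define
\begin{equation}\label{vA}
v^A=\{v^A_n\},\qquad v_n^A=\int_{A_n}u_n\,d\mu .
\end{equation}
This is additive in $A$, and $\lim_\U\|v^A_n\|\le m(A)$. Moreover $v^A$ is weakly
null, because $|x^*v_n^A|\le\|x^*u_n\|_{L_1}\to0$.

Let $\X_\U^0$ be the closed subspace of $\X_\U$ spanned by the classes of weakly
null sequences. It is reflexive if $\X$ is super-reflexive, and it is zero if
$\X$ has the Schur property. In both cases it has the RNP.

\begin{theorem}\label{super}
Suppose that $\X_\U^0$ has the RNP. If $\beta_\X(k)<\e$, then
$N_\X(3\e)\le4k$.
\end{theorem}

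\begin{proof}
Fix a test sequence $\{u_n\}$, and let $\nu(A)\in\X_\U^0$ be the class of $v^A$.
As $\|\nu(A)\|\le m(A)$, this defines a vector measure on the Loeb space, which
has a Bochner density. Cut the essential range of the density into countably many
Borel sets of diameter at most $\e$. We obtain countably many disjoint
$A^c\in\mathcal A$, with $p_c=m(A^c)>0$ and $\sum_cp_c=1$, such that
\begin{equation}\label{dent}
\Big\|\frac{\nu(B)}{m(B)}-\frac{\nu(A^c)}{p_c}\Big\|\le\e
\qquad\text{whenever }B\subset A^c\text{ and }m(B)>0.
\end{equation}
Let $x_n^c$ be the mean of $u_n$ over $A_n^c$ if $\mu(A_n^c)>p_c/2$, and $0$
otherwise. Then $\{x_n^c\}_n$ is a weakly null sequence in $B(\X)$ that
represents $\nu(A^c)/p_c$. Put
\[
d_{n,c}=\sup_{x^*\in B(\X^*)}\mu\big(A_n^c\cap\{|x^*(u_n-x_n^c)|>2\e\}\big).
\]
We claim that $\lim_{n,\U}d_{n,c}=0$. Choose $x_n^*\in B(\X^*)$ so that
$B_n=A_n^c\cap\{x_n^*(u_n-x^c_n)>2\e\}$ has measure at least $d_{n,c}/3$. If
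$m(B)>0$, then integrating over $B_n$ shows that the left side of \eqref{dent} is
at least $2\e$. So $m(B)=0$, which proves the claim.

Pass to a subsequence along which $d_{n,c}\to0$ and $\mu(A_n^c)\to p_c$ for every
$c$. Take finite sets of indices $C_1\subset C_2\subset\cdots$ with
$\sum_{c\notin C_j}p_c<2^{-j}$. Then choose $M_1\supset M_2\supset\cdots$ so that
\begin{itemize}
\item[(i)] $\mu\big(\Omega\setminus\bigcup_{c\in C_j}A_n^c\big)
+\sum_{c\in C_j}d_{n,c}<2^{-j}$ for $n\in M_j$;
\item[(ii)] $\mu(A_n^c)\le2p_c$ for $n\in M_j$ and $c\in C_j$;
\item[(iii)] for $c\in C_j$, all $k$-term averages of $\{x_n^c\}_{n\in M_j}$ have
norm less than $\e$.
\end{itemize}
Pick $n_1<n_2<\cdots$ with $n_j\in M_j$, and let $x^*\in B(\X^*)$. For fixed $c$,
(iii) shows that at most $2k-2$ indices $j$ satisfy both $c\in C_j$ and
$|x^*x^c_{n_j}|>\e$. Hence
\[
\sum_j\mu\{|x^*u_{n_j}|>3\e\}\le\sum_j2^{-j}+\sum_c2p_c(2k-2)\le4k.\qedhere
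\]
\end{proof}

The next two theorems rest on a different way of selecting subsequences.

\begin{lemma}\label{tele}
Let $K$ be a compact Hausdorff space, and let $\psi\colon K\to[0,a]$ and
$\varphi_n\colon K\to[0,1]$ be upper semicontinuous. Suppose that
\[
\lim_\U\big(\psi(t_n)+\varphi_n(t_n)\big)\le\psi(t)
\qquad\text{whenever }\lim_\U t_n=t.
\]
Then for each $\delta>0$ there is an $M$ with
$\sum_{n\in M}\varphi_n\le a+\delta$ on $K$.
\end{lemma}

\begin{proof}
Put $\chi_0=a+\delta$ and $n_0=0$. Suppose we have $n_{i-1}$ and a continuous
function $\chi_{i-1}>\psi$. There is $n_i>n_{i-1}$ such that
$\psi+\varphi_{n_i}<\chi_{i-1}$ on $K$. Indeed, otherwise we could choose, for
each large $n$, a point $t_n$ at which this inequality fails; at $t=\lim_\U t_n$
we would then have $\psi(t)\ge\chi_{i-1}(t)$.

Since $\chi_{i-1}-\varphi_{n_i}$ is lower semicontinuous, near each point some
constant lies strictly between it and $\psi$. A partition of unity gives a
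continuous $\chi_i$ with $\psi<\chi_i<\chi_{i-1}-\varphi_{n_i}$. This completes
the induction, and $\sum_{i\le j}\varphi_{n_i}\le\chi_0-\chi_j\le a+\delta$ for
every $j$.
\end{proof}

To recall the Szlenk index, fix $\e>0$ and put $K_0=B(\X^*)$. Obtain $K_{j+1}$ by
removing from $K_j$ all its relatively weak$^*$-open subsets of diameter at most
$\e$. If some $K_j$ is empty, then $\Sz(\X,\e)$ is the least such $j$.

\begin{theorem}\label{szlenk}
If $\Sz(\X,\e)$ is finite, then $N_\X(2\e)\le\Sz(\X,\e)$.
\end{theorem}

\begin{proof}
Given a test sequence, we apply Lemma~\ref{tele} on $B(\X^*)$ to
\[
\psi(x^*)=\max\{j:x^*\in K_j\},\qquad \varphi_n(x^*)=\mu\{|x^*u_n|\ge2\e\}.
\]
Let $x_n^*\to x^*$ weak$^*$ along $\U$, and put $j=\lim_\U\psi(x_n^*)$, so that
$j\le\psi(x^*)$. If $j<\psi(x^*)$, the required inequality holds because
$\varphi_n\le1$. If $j=\psi(x^*)$, then $x^*\in K_j\setminus K_{j+1}$, so
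$\|x_n^*-x^*\|\le\e$ for all $n$ in a member of $\U$. For these $n$ we have
$\varphi_n(x_n^*)\le\mu\{|x^*u_n|\ge\e\}$, which tends to zero.
\end{proof}

Subspaces of $L_1$ need not satisfy the hypothesis of either Theorem~\ref{super}
or Theorem~\ref{szlenk}. For them we build $\psi$ from a weighted $L_2$-norm,
with a weight that depends on the test sequence.

\begin{theorem}\label{L1}
Let $\X$ be a subspace of $L_1$. If $18\beta_\X(k)<\e$, then $N_\X(\e)\le2k$.
\end{theorem}

\begin{proof}
Fix $\eta$ with $6\beta_\X(k)<\eta<\e/3$. Unmarked integrals are over the measure
space of $L_1$, and $\langle g,x\rangle=\int gx$. Let $\mathcal H$ be the set of
sequences $h=\{h_n\}$ in $2B(L_\infty)$ that tend weak$^*$ to zero along $\U$.
For $h\in\mathcal H$ and a weakly null sequence $v=\{v_n\}$ in $\X$, put
\[
\sigma(h)=w^*\text{-}\lim_\U h_n^2\in L_\infty,\qquad
\kappa(h,v)=w\text{-}\lim_\U h_nv_n\in L_1,\qquad
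\|v\|=\lim_\U\|v_n\|.
\]
The second limit exists because $\{v_n\}$, and hence $\{h_nv_n\}$, is uniformly
integrable. Multiplying every $h_n$ by a fixed $\theta\in B(L_\infty)$ multiplies
$\sigma$ by $\theta^2$ and $\kappa$ by $\theta$.

\smallskip
\noindent\textbf{Claim.} If $\sigma(h)\le1/k$, then
$\int|\kappa(h,v)|\le\eta\|v\|$.

\noindent\emph{Proof of Claim.} We may assume that $\kappa=\kappa(h,v)\ge0$. Given
$n_1,\dots,n_k$, define the stopped sums
\[
g_0=0,\qquad G_i=\{|g_{i-1}|\le2\},\qquad g_i=g_{i-1}+h_{n_i}1_{G_i}.
\]
Then $|g_i|\le4$, and $g_i$ depends only on $n_1,\dots,n_i$. Write $\Lim$ for
$\lim_{n_1,\U}\cdots\lim_{n_k,\U}$. From
$g_i^2\le g_{i-1}^2+2g_{i-1}1_{G_i}h_{n_i}+h_{n_i}^2$ we obtain, by induction,
\[
\Lim\int\kappa g_i^2\le i\int\kappa\,\sigma(h)\le\int\kappa\qquad(i\le k).
\]
Since $h$ is weak$^*$ null along $\U$ and $v$ is weakly null,
\[
\Lim\int g_kv_{n_i}=\Lim\int g_iv_{n_i}=\Lim\int_{G_i}\kappa
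\ge\Lim\int\kappa\Big(1-\frac{g_{i-1}^2}4\Big)\ge\frac34\int\kappa .
\]
Summing over $i$ and using \eqref{beta} gives
$\frac34k\int\kappa\le4k\beta_\X(k)\|v\|$. The claim follows.

\smallskip
For fixed $v$, the family $\{|\kappa(h,v)|:h\in\mathcal H,\ \sigma(h)\le1/k\}$ is
directed upward, since two sequences can be patched as
$\{h_n1_E+h_n'1_{E^c}\}$. By the claim it has a supremum $S(v)$ in the lattice
$L_1$, with $\int S(v)\le\eta\|v\|$. Clearly $S(v+v')\le S(v)+S(v')$. Dividing an
arbitrary $h\in\mathcal H$ by $\max(1,\sqrt{k\sigma(h)})$ shows that
\begin{equation}\label{kappa}
|\kappa(h,v)|\le\big(1+\sqrt{k\sigma(h)}\big)S(v).
\end{equation}

Now fix a test sequence $\{u_n\}$ and define $v^A$ by \eqref{vA}. If a finite
subalgebra of $\mathcal A$ has atoms $B^1,\dots,B^r$, then
$S(v^A)\le\sum_iS(v^{B^i})$ for all $A$ in that subalgebra. The right side has
integral at most $\eta\sum_im(B^i)=\eta$. Thus the lattice supremum
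\[
\rho=\sup_{A\in\mathcal A}S(v^A)
\]
exists in $L_1$, and $\int\rho\le\eta$.

Let $h\in\mathcal H$ and put $A_n=\{\omega:\langle h_n,u_n(\omega)\rangle>2\eta\}$.
By \eqref{kappa} and the Cauchy--Schwarz inequality,
\[
2\eta\,m(A)\le\int\kappa(h,v^A)
\le\eta\,m(A)+\big(\eta\,m(A)\big)^{1/2}\Big(k\int\sigma(h)\rho\Big)^{1/2}.
\]
So $m(A)\le(k/\eta)\int\sigma(h)\rho$. The same applies to $-h$, and therefore
\begin{equation}\label{energy}
\lim_\U\mu\{|\langle h_n,u_n\rangle|>2\eta\}\le\frac{2k}\eta\int\sigma(h)\rho .
\end{equation}

On $K=B(L_\infty)$, with the weak$^*$ topology, consider the upper semicontinuous
functions
\[
\psi(g)=\frac{2k}\eta\int(1-g^2)\rho\in[0,2k],\qquad
\varphi_n(g)=\mu\{|\langle g,u_n\rangle|\ge\e\}.
\]
If $g_n\to g$ in $K$ along $\U$, then $h=\{g_n-g\}$ belongs to $\mathcal H$, and
the right side of \eqref{energy} equals $\psi(g)-\lim_\U\psi(g_n)$. The left side
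is at least $\lim_\U\varphi_n(g_n)$, because $\e>3\eta$ and
$\langle g,u_n\rangle\to0$ in measure. Hence Lemma~\ref{tele} applies with
$a=2k$. As every member of $B(\X^*)$ extends to a member of $K$, the proof is
complete.
\end{proof}

\subsection{Spaces that fail $(D_\infty)$}
Question 3.9 of \cite{DG} asks whether $L_1$ has $(D_\infty)$. The next theorem
determines which of its subspaces do. The implication from (2) to (3) is known
for all Banach spaces (see \cite{R} and \cite[Theorem 3.10]{G}); we recall the
short argument.

\begin{theorem}\label{dich}
For a subspace $\X$ of $L_1$ the following are equivalent:
\begin{enumerate}
\item $\X$ has $(D_\infty)$;
\item $\beta_\X(r)<1$ for some $r\ge2$;
\item $\X$ has $(BS_q)$ for some $q>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Concatenating sums shows that $k\beta_\X(k)$ is subadditive, and averaging
successive averages shows that it is submultiplicative. Under (2) we have
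$r\beta_\X(r)\le r^{1/q}$ for some $1<q<\infty$, and (3) follows on expanding $k$
in base $r$. Under (3), Theorem~\ref{L1} makes every $N_\X(\e)$ finite, so
Theorem~\ref{infty} gives (1).

Suppose that (2) fails. For each $m\ge1$ choose a weakly null sequence
$\{x_n^m\}_n$ in $B(\X)$ all of whose averages of $10\cdot8^m$ terms have norm
greater than $0.9$. Take independent $f_n$ with laws
$\sum_m2^{-m}\delta_{x_n^m}$. They form a test sequence. Fix $M$ and put
\[
S(g)=\sum_{n\in M}\mu\{|\langle g,f_n\rangle|>1/10\}\qquad(g\in B(L_\infty)).
\]
We show that $S$ is unbounded in every weak$^*$ neighborhood of every $g$. By
Fact~\ref{semi} and Baire's theorem, $S$ is then infinite somewhere, and (1)
fails by Fact~\ref{BC}.

Fix $g$ and $m$, and put $k=10\cdot8^m$. Since $0.45>1/\sqrt5$,
Fact~\ref{spread} provides $k$ terms $y_1,\dots,y_k$ of $\{x_n^m\}_{n\in M}$, with
distinct indices, such that $\|\sum\pm y_i\|\ge k/\sqrt5$ for all signs.
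Averaging over the signs gives
\[
\frac k{\sqrt5}\le\int\Big(\sum_iy_i^2\Big)^{1/2}
\le\Big(k\int\max_i|y_i|\Big)^{1/2}.
\]
So there are disjoint sets $F_i$ with $\sum_i\int_{F_i}|y_i|\ge k/5$. At least
$k/10=8^m$ indices satisfy $\int_{F_i}|y_i|>1/10$. Let $I$ consist of $4^m$ of
these whose sets $F_i$ have the least measure. Then $F=\bigcup_{i\in I}F_i$ has
measure at most $2^{-m}$. For $\theta\in\{-1,1\}^I$ put
\[
g_\theta=g1_{F^c}+\sum_{i\in I}\theta_i\sgn(y_i)1_{F_i}.
\]
Reversing $\theta_i$ changes $\langle g_\theta,y_i\rangle$ by more than $1/5$.
Thus, for each $i\in I$, we have $|\langle g_\theta,y_i\rangle|>1/10$ for at
least half of the $\theta$. For some $\theta$ this holds for at least half of the
$i\in I$, and then $S(g_\theta)\ge2^{-m}4^m/2$. These functions $g_\theta$ tend
weak$^*$ to $g$ as $m\to\infty$.
\end{proof}

A space that contains $\ell_s$ isomorphically, where $1<s<\infty$, fails $(BS_q)$
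for $q>s$. Both $L_1$ and the Hardy space $H_1$ contain $\ell_s$ for all
$1<s\le2$ (see \cite{Di}), and $H_1$, as a real space, embeds in $L_1$. This
answers the question and strengthens \cite[Corollary 4.11]{DG}.

\begin{corollary}\label{L1fails}
Neither $L_1$ nor $H_1$ has $(D_\infty)$.
\end{corollary}

In a general space, even the fastest decay of $\beta_\X$ considered here gives no
control of test sequences. As in \cite[Theorem 3.8]{DG}, the example below has a
functional adapted to each subsequence. The quantity $\alpha$ in the proof is
modeled on the $\alpha$-index of \cite{ABM}.

\begin{theorem}\label{example}
There is a Banach space $\X$ with a $1$-unconditional basis such that
$\beta_\X(k)\le4/k$ for all $k$, but $\X$ fails $(D_\infty)$ and fails $(E_p)$
for every $p<\infty$.
\end{theorem}

\begin{proof}
Let $\D_n$ be the partition of $[0,1)$ into dyadic intervals of length $2^{-n}$;
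we call it \emph{level} $n$. For $J\in\D_m$ and $n>m\ge0$, put
$[J,n]=\{I\in\D_n:I\subset J\}$. An \emph{$m$-layer} is a set
\[
L=\bigcup_{J\in\D_m}[J,n(J)],\qquad\text{where each }n(J)>m.
\]
Its \emph{height} is $\max_Jn(J)$, and it is \emph{proper} if the $n(J)$ are
distinct. A \emph{chain starting at $m_1$} is a finite union
$L_1\cup\dots\cup L_d$, where $L_b$ is a proper $m_b$-layer and, for $b<d$, the
height of $L_b$ is at most $m_{b+1}$.

Let $\{e_I\}$ be the unit vectors indexed by $\bigcup_{n\ge1}\D_n$. For finitely
supported $x=\sum x_Ie_I$, write $|x|(F)=\sum_{I\in F}|x_I|$ and
\[
\|x\|=\sup\{|x|(F):F\text{ is a layer or a chain}\}.
\]
Let $\X$ be the completion. Then $\{e_I\}$ is a normalized $1$-unconditional
basis of $\X$.

\smallskip
\emph{A test sequence with no good subsequence.} Put $u_n=\sum_{I\in\D_n}e_I1_I$
and $v_n=\int u_n\,d\mu$. Let $w$ be a sum of $2^r$ distinct vectors $v_n$. Every
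layer has $|w|(L)\le1$, and a proper $m$-layer has $|w|(L)\le2^{r-m}$. Hence
$\|w\|\le\sum_{m\ge0}\min(1,2^{r-m})=r+2$, and it follows that $\{v_n\}$ is
weakly null. For $x^*\in\X^*$, with modulus $|x^*|$ in the dual lattice, we get
$\|x^*u_n\|_{L_1}=|x^*|(v_n)\to0$. So $\{u_n\}$ is a test sequence, and it is
scalarly null in $L_p$ for all $p<\infty$.

Given $M$, choose proper layers $L_1,L_2,\dots$ that use only levels in $M$, in
such a way that each $L_1\cup\dots\cup L_d$ is a chain. Summation of the
coordinates in $\bigcup_bL_b$ is a functional $x^*$ of norm one. For each
$\omega\in[0,1)$ and each $b$, some interval of $L_b$ contains $\omega$. Thus
$x^*u_n(\omega)=1$ for infinitely many $n\in M$. So $(D_\infty)$ and $(E_p)$
fail.

\smallskip
\emph{The estimate for $\beta_\X$.} By a gliding hump argument, it suffices to
treat a weakly null sequence $\{y_i\}$ in $B(\X)$ that is supported on successive
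finite sets of levels. Let $P_m(x)$ be the supremum of $|x|(F)$ over chains $F$
starting at $m$ or later, and put
\[
\alpha=\inf_m\limsup_iP_m(y_i).
\]
Suppose that $\alpha>0$. Then we can choose $i_1<i_2<\cdots$ and chains $F_j$,
each starting beyond all levels of the preceding one, with
$|y_{i_j}|(F_j)>\alpha/2$. Each $F_1\cup\dots\cup F_j$ is a chain. Hence a
suitably signed sum of the coordinates in
$\bigcup_j(F_j\cap\operatorname{supp}y_{i_j})$ is a bounded functional that
exceeds $\alpha/2$ at every $y_{i_j}$. This is impossible, so $\alpha=0$.

For $J\in\D_m$, put $a_i(J)=\sup_{n>m}|y_i|([J,n])$. Then
$\sum_{J\in\D_m}a_i(J)\le\|y_i\|\le1$. We may assume that $a_i(J)\to a(J)$ for
every $J$. Given $k$, choose $l_0$ with $P_{l_0}(y_i)<1/k$ for all large $i$.
Among such $i$, choose $i_1<\dots<i_k$, together with integers
$l_0<l_1<\dots<l_k$, so that $y_{i_j}$ is supported on the levels in
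$(l_{j-1},l_j]$ and
\[
\sum_{J\in\D_m}|a_{i_j}(J)-a(J)|<\frac1k\qquad(0\le m\le l_{j-1}).
\]
We show that $z=\sum_jy_{i_j}$ has norm at most $4$.

Let $L$ be an $m$-layer. The terms with $l_j\le m$ contribute nothing to
$|z|(L)$. At most one term has $l_{j-1}<m<l_j$, and it contributes at most $1$.
Each set $[J,n]$ meets the support of at most one term, so the terms with
$l_{j-1}\ge m$ contribute at most
\[
\sum_{J\in\D_m}\ \max_{j:\,l_{j-1}\ge m}a_{i_j}(J)\le\sum_{J\in\D_m}a(J)+1\le2 .
\]
Thus $|z|(L)\le3$.

Now consider a chain. Its layers with $m_b\ge l_0$ contribute at most
$\sum_jP_{l_0}(y_{i_j})\le1$ in total. Of its other layers, all but the last have
height less than $l_0$ and contribute nothing, while the last contributes at most
$3$. Hence $\|z\|\le4$.
\end{proof}

\section{$L_p(\X)$-BOUNDED SEQUENCES}

\subsection{From scalar a.e.\ convergence to a weak-type inequality}
For finite $p$, property $(D_p)$ is decided by uniformly bounded sequences alone.
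The passage from a.e.\ convergence to a weak-type bound is in the spirit of
Stein's continuity principle \cite{S}. Here the necessary uniformity is produced
by mixing laws.

\begin{theorem}\label{main}
For a Banach space $\X$ and $1\le p<\infty$, the following are equivalent:
\begin{enumerate}
\item $\X$ has $(D_p)$;
\item $\X$ has $(E_p)$;
\item $\X$ has $(W_p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Plainly (1) implies (2). Assume (2), and suppose that (3) fails. Since
$N_\X(\e)=0$ for $\e\ge1$, there are $\e_m\in(0,1)$ with $a_mN_\X(\e_m)>m$, where
$a_m=2^{-m}(2^{-m}\e_m)^p$ and $m\ge1$. So there are test sequences
$\{u_n^m\}_n$ such that
\begin{equation}\label{bad}
\sup_{x^*\in B(\X^*)}a_m\sum_{n\in M}\mu\{|x^*u_n^m|>\e_m\}>m
\qquad\text{for every }M.
\end{equation}
Take independent $f_n$ with laws
\[
\sum_ma_m\operatorname{law}(2^m\e_m^{-1}u_n^m)+\Big(1-\sum_ma_m\Big)\delta_0 .
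\]
Then $\|f_n\|_{L_p(\X)}\le1$, and for each $x^*\in\X^*$,
\[
\|x^*f_n\|_{L_p}^p=\sum_m2^{-m}\|x^*u_n^m\|_{L_p}^p\longrightarrow0 .
\]
By (2) and Fact~\ref{BC}, there is an $M$ for which
$S(x^*)=\sum_{n\in M}\mu\{|x^*f_n|>1\}$ is finite on all of $\X^*$. The function
$S$ is lower semicontinuous in norm, so by Baire's theorem it is bounded on a
ball about some $x_0^*$. Since
\[
S(y^*)\le S(x_0^*+y^*)+S(x_0^*-y^*),
\]
it is bounded on a ball about $0$. But \eqref{bad} shows that $S$ exceeds $m$
somewhere on $2^{-m}B(\X^*)$, for every $m$. This contradiction proves (3).

Now assume that $N_\X(\e)<C\e^{-p}$ for all $\e>0$. Let $\{f_n\}$ be scalarly null
in measure, with $\|f_n\|_{L_p(\X)}\le1$, and fix $\e>0$. It suffices to find a
subsequence along which $\mu\{|x^*f_n|>\e\}$ is summable for all
$x^*\in B(\X^*)$; one then diagonalizes over $\e=1,\frac12,\dots$ and uses
Fact~\ref{BC}. Put
\[
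E_{n,0}=\{\|f_n\|\le1\},\qquad E_{n,j}=\{2^{j-1}<\|f_n\|\le2^j\}\quad(j\ge1).
\]
We may assume that $\mu(E_{n,j})\to b_j$ for each $j$. Fatou's lemma gives
$\sum_jb_j2^{jp}<\infty$.

We choose $M_0\supset M_1\supset\cdots$ so that, for all $x^*\in B(\X^*)$,
\[
\sum_{n\in M_j}\mu\big(E_{n,j}\cap\{|x^*f_n|>\e\}\big)
\le2Cb_j2^{jp}\e^{-p}+2^{-j}.
\]
If $b_j=0$, it is enough to make $\sum_{n\in M_j}\mu(E_{n,j})\le2^{-j}$. If
$b_j>0$, keep only those $n$ with $b_j/2<\mu(E_{n,j})<2b_j$. The laws of
$2^{-j}f_n$ conditioned on $E_{n,j}$ are then the laws of a test sequence, and
the bound for $N_\X(2^{-j}\e)$ provides $M_j$.

Finally, pick $n_0<n_1<\cdots$ with $n_i\in M_i$. For $x^*\in B(\X^*)$,
\begin{align*}
\sum_i\mu\{|x^*f_{n_i}|>\e\}
&\le\sum_i\mu\{\|f_{n_i}\|>2^i\}
+\sum_j\sum_{i\ge j}\mu\big(E_{n_i,j}\cap\{|x^*f_{n_i}|>\e\}\big)\\
&\le\sum_i2^{-ip}+\sum_j\big(2Cb_j2^{jp}\e^{-p}+2^{-j}\big)<\infty .\qedhere
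\end{align*}
\end{proof}

\subsection{From the weak-type inequality to the geometry of $\X$}
It remains to combine Theorem~\ref{main} with the estimates of Section 3.

\begin{theorem}\label{geom}
Let $1\le p<\infty$.
\begin{enumerate}
\item If $\Sz(\X,\e)=O(\e^{-p})$ as $\e\to0$, then $\X$ has $(D_p)$.
\item If $\X$ has $(E_p)$, then $\X$ has $(BS_{p'})$.
\item If $\X$ is super-reflexive, has the Schur property, or embeds
isomorphically in $L_1$, then $(D_p)$, $(E_p)$ and $(BS_{p'})$ are equivalent.
\item There is a space, independent of $p$, that has $(BS_{p'})$ and fails
$(E_p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{main} we may work with $(W_p)$. Then (1) follows from
Theorem~\ref{szlenk}. If $N_\X(\e)<C\e^{-p}$ for all $\e$, then
Proposition~\ref{lower} with $\e=(C/k)^{1/p}$ gives
$\beta_\X(k)\le2(C/k)^{1/p}$, which is (2).

The properties in (3) are isomorphic invariants, so in the last case we may
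assume that $\X\subset L_1$. Suppose that $\beta_\X(k)\le Ck^{-1/p}$. Given
$0<\e<1$, let $k$ be the least integer greater than $(18C/\e)^p$.
Theorem~\ref{super} or Theorem~\ref{L1} gives $N_\X(\e)\le4k$. Thus $(W_p)$ holds,
and (3) is proved. Part (4) is Theorem~\ref{example}.
\end{proof}

\begin{remark}
If all blockings of a basis satisfy upper $q$-estimates, the usual gliding hump
argument gives $\Sz(\X,\e)=O(\e^{-q'})$. So (1) contains
\cite[Theorem 4.5]{DG}. A semi-normalized weakly null sequence with a lower
$q$-estimate forces $\beta_\X(k)\ge ck^{-1/q'}$ for some $c>0$. So (2) contains
\cite[Theorem 4.6]{DG}.
\end{remark}

Theorem~\ref{dich} and part (3) show that, inside $L_1$, property $(D_\infty)$
improves itself.

\begin{corollary}
A subspace of $L_1$ has $(D_\infty)$ if and only if it has $(D_p)$ for some
$p<\infty$.
\end{corollary}

By Fact~\ref{spread}, Rademacher type $q$ implies $(BS_q)$. For $1<s<\infty$, the
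Schatten class $S_s$ is uniformly convex and has type $\min(2,s)$ \cite{TJ}, and
it contains $\ell_2$ and $\ell_s$. Part (3) therefore gives the following.

\begin{corollary}
A super-reflexive space of type $q>1$ has $(D_{q'})$. For $1<s<\infty$, the space
$S_s$ has $(D_p)$ if and only if $p\ge\max(2,s')$.
\end{corollary}

Knaust, Odell and Schlumprecht \cite{KOS} showed that Tsirelson's original
reflexive space $T^*$ has summable Szlenk index; in particular,
$\Sz(T^*,\e)=O(1/\e)$. Part (1) now settles the problem raised at the end of
Section 4 of \cite{DG}.

\begin{corollary}\label{tsirelson}
The infinite-dimensional reflexive space $T^*$ has $(D_1)$.
\end{corollary}

The space of Theorem~\ref{example} fails $(D_\infty)$, so it is not an Asplund
space. Theorem~\ref{main} characterizes $(D_p)$ in every space, but we have not
determined how far its Banach--Saks form extends.

\begin{question}
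Does $(BS_{p'})$ imply $(D_p)$ in every reflexive space?
\end{question}

\begin{thebibliography}{ABM}

\bibitem[ABM]{ABM} S. A. Argyros, K. Beanland and P. Motakis, \emph{Strictly
singular operators in Tsirelson like spaces}, Illinois J. Math. \textbf{57}
(2013), 1173--1217.

\bibitem[BL]{BL} B. Beauzamy and J.-T. Laprest\'e, \emph{Mod\`eles \'etal\'es des
espaces de Banach}, Hermann, Paris, 1984.

\bibitem[DU]{DU} J. Diestel and J. J. Uhl, Jr., \emph{Vector Measures}, Math.
Surveys 15, Amer. Math. Soc., Providence, 1977.

\bibitem[Di]{Di} S. J. Dilworth, \emph{Intersection of Lebesgue spaces $L_1$ and
$L_2$}, Proc. Amer. Math. Soc. \textbf{103} (1988), 1185--1188.

\bibitem[DG]{DG} S. J. Dilworth and M. Girardi, \emph{On various modes of scalar
convergence in $L_0(\X)$}, arXiv:math/9604212 (1996).

\bibitem[G]{G} G. Grelier, \emph{Uniform Banach--Saks properties},
arXiv:2302.05676 (2023).

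\bibitem[KOS]{KOS} H. Knaust, E. Odell and Th. Schlumprecht, \emph{On asymptotic
structure, the Szlenk index and UKK properties in Banach spaces}, Positivity
\textbf{3} (1999), 173--199.

\bibitem[L]{L} P. A. Loeb, \emph{Conversion from nonstandard to standard measure
spaces and applications in probability theory}, Trans. Amer. Math. Soc.
\textbf{211} (1975), 113--122.

\bibitem[R]{R} S. A. Rakov, \emph{The Banach--Saks exponent of some Banach spaces
of sequences}, Mat. Zametki \textbf{32} (1982), 613--625.

\bibitem[S]{S} E. M. Stein, \emph{On limits of sequences of operators}, Ann. of
Math. \textbf{74} (1961), 140--170.

\bibitem[TJ]{TJ} N. Tomczak-Jaegermann, \emph{The moduli of smoothness and
convexity and the Rademacher averages of trace classes $S_p$
$(1\le p<\infty)$}, Studia Math. \textbf{50} (1974), 163--182.

\end{thebibliography}
\end{document}
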